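\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\bq}{\mathbf q}
\newcommand{\bff}{\mathbf f}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bV}{\mathbf V}
\newcommand{\Gext}{\mathbf G_{\rm ext}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\negl}{\mathfrak n}
\newcommand{\ii}{\mathrm i}
\newcommand{\dv}{\nabla\cdot}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
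\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Nonlinear Dynamic Poroelasticity:\\ Non-existence and Generic Well-posedness of Weak Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider Biot's equations with inertia, for incompressible constituents and a permeability that depends on the dilation. Without inertia, this system is known to have weak solutions for every continuous permeability bounded between positive constants. We prove that the corresponding statement for the dynamic system is false. There is a Lipschitz permeability, as close to a constant as we please, with the following property: on every smooth three-dimensional domain and for every positive density, certain arbitrarily small finite-energy sources admit no weak solution starting from rest, on any time interval. We also prove that this failure is exceptional. For every Lipschitz permeability, and all finite-energy initial data and body forces, a residual set of fluid sources yields a unique global weak solution.
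\vskip.25cm
\noindent {\em 2020 AMS}: 74F10, 76S05, 35A01, 35D30, 35M33, 34G20
\end{abstract}

\section{Introduction}

Biot's theory \cite{biot} describes a fluid-saturated solid by coupling linear elasticity to Darcy flow; see \cite{zenisek,show} for the linear analysis. In soft tissue the permeability changes appreciably as the pores open and close, so it is modeled as a function of the fluid content. The resulting system is nonlinear and has no monotone structure.

When the acceleration of the solid is neglected, existence is well understood. Weak solutions were constructed by Cao, Chen and Meir \cite{cao}, by Bociu, Guidoboni, Sacco and Webster \cite{bgsw}, by Bociu and Webster \cite{bw}, and by Bociu, Muha and Webster \cite{bmw}. These proofs share one mechanism. The momentum balance is elliptic, so the dilation inherits spatial regularity from the pressure and is compact by the Aubin--Lions lemma.

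With inertia the energy estimate survives, but the dilation now travels as a wave and this mechanism is lost. Inertia and nonlinear permeability have accordingly been treated separately. For example, the existence theory of \cite{bcmw} covers a dynamic Biot layer with prescribed permeability, or a quasi-static one with nonlinear permeability. We know of no large-data existence theorem in three dimensions that allows both effects without added viscosity. It is natural to ask whether a better compactness argument is all that is missing.

{\bf In summary}: We show that no such argument exists. Under the standard hypotheses, the dynamic nonlinear Biot system may have no weak solution at all, although the energy estimate holds and the quasi-static system with the same data is solvable. On the other hand, the dynamic system is globally well-posed for generic fluid sources.

\subsection{PDE Model}

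Let $\Omega\subset\R^3$ be a bounded domain of class $\mathcal C^2$ with boundary $\Gamma$. The unknowns are the displacement $\bu$ and the pore pressure $p$. The constituents are incompressible: the storage coefficient is $c_0=0$, the Biot--Willis constant is $1$, and the fluid content is the dilation $\dv\bu$. Given a density $\rho>0$ and Lam\'e parameters $\lambda,\mu>0$, set $\cE\bu=-\mu\Delta\bu-(\lambda+\mu)\nabla(\dv\bu)$. For a body force $\bF$ and a fluid source $S$, the system is
\begin{equation}\label{biot}
\begin{cases}
\rho\bu_{tt}+\cE\bu+\nabla p=\bF&\text{in }\Omega\times(0,T),\\
[\dv\bu]_t-\dv[k(\dv\bu)\nabla p]=S&\text{in }\Omega\times(0,T),\\
\bu=\mathbf 0,\quad p=0&\text{on }\Gamma\times(0,T),\\
\bu(0)=\bu_0,\quad\bu_t(0)=\bu_1&\text{in }\Omega.
\end{cases}
\end{equation}

\begin{assumption}\label{ass}
The permeability $k:\R\to\R$ is globally Lipschitz, and $0<k_1\le k\le k_2$.
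\end{assumption}

This is the hypothesis used in \cite{bw} for uniqueness. Existence there needs only continuity and the two bounds.

\section{Main Results}

\subsection{Notation, Function Spaces, and Conventions}

We write $V=H^1_0(\Omega)$, $\bV=V^3$ and $e(\bu,\bw)=\langle\cE\bu,\bw\rangle$. The spatial $L^2$ norm is $\|\cdot\|$, other Lebesgue norms are $\|\cdot\|_s$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ or duality pairing. Fields on $\Omega$ are extended by zero. The symbol $\partial$ stands for any space-time derivative, and $s_-=\max\{-s,0\}$. Differential inequalities for norms are meant in integrated form; for the constant-coefficient hyperbolic systems below they are justified by mollifying in space.

\subsection{Weak Solutions}

\begin{definition}
Let $\bu_0\in\bV$, $\bu_1\in\mathbf L^2(\Omega)$, $\bF\in L^2(0,T;\mathbf L^2(\Omega))$ and $S\in L^2(0,T;V')$. A {\em weak solution} of \eqref{biot} on $(0,T)$ is a pair
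\[
\bu\in L^2(0,T;\bV)\cap H^1(0,T;\mathbf L^2(\Omega)),\qquad p\in L^2(0,T;V)
\]
that satisfies both equations in distributions and attains the initial data in $\bV'$.
\end{definition}

No energy inequality is imposed. Since $\bF-\nabla p\in L^2(0,T;\mathbf L^2(\Omega))$, the linear theory \cite[Chapter 3]{lm} shows that $\bu\in C([0,T];\bV)\cap C^1([0,T];\mathbf L^2(\Omega))$ and that $\bu$ obeys the energy identity of elastodynamics.

\subsection{Main Results and Comparison to Previous Literature}

\begin{theorem}[Non-existence]\label{th:non}
There is a function $\kappa\in W^{1,\infty}(\R)$, which may be taken of arbitrarily small norm, with the following property. Let $\Omega$ and $\rho,\lambda,\mu,k_0>0$ be arbitrary, and let $k=k_0(1+\kappa)$. Then there are sources
\[
\bF\in L^2(0,\infty;\mathbf L^2(\Omega))\cap H^1(0,\infty;\bV'),\qquad S\in L^2(0,\infty;V'),
\]
of arbitrarily small norm, such that \eqref{biot} with $\bu_0=\bu_1=\mathbf 0$ has no weak solution on $(0,T)$ for any $T>0$.
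\end{theorem}

The permeability and the sources satisfy all hypotheses of the existence theorems in \cite{bw,bmw}. Thus deleting the term $\rho\bu_{tt}$ restores existence.

\begin{theorem}[Generic Well-posedness]\label{th:gen}
Let $k$ satisfy Assumption \ref{ass}. Fix $T>0$, $\bu_0\in\bV$, $\bu_1\in\mathbf L^2(\Omega)$ and $\bF\in L^2(0,T;\mathbf L^2(\Omega))$. There is a dense $G_\delta$ set $\mathcal R\subset L^2(0,T;V')$ such that \eqref{biot} has exactly one weak solution on $(0,T)$ for every $S\in\mathcal R$. If $S_j\to S\in\mathcal R$, then any weak solutions with sources $S_j$ converge to this solution, strongly in $[C([0,T];\bV)\cap C^1([0,T];\mathbf L^2(\Omega))]\times L^2(0,T;V)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $k$, $\bF$, $S$ and the initial data be as in Theorem \ref{th:non}, and let $T>0$. The fluid sources that admit no weak solution form a dense and meagre subset of $L^2(0,T;V')$. Moreover, there are weak solutions $(\bu_j,p_j)$ of bounded energy, with sources $S_j\to S$, such that $\dv\bu_j$ has no convergent subsequence in $L^2(\Omega\times(0,T))$.
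\end{corollary}

\begin{remark}
The function $\kappa$ is explicit, but it is neither monotone nor $C^1$, and the sources are unbounded as $t\searrow0$. We do not decide whether existence can fail for smooth or monotone permeabilities, for smooth data, or when $c_0>0$.
\end{remark}

\noindent{\bf Challenges and Relation to Previous Literature:} In suitable units, a perturbation $\theta$ of the dilation about a state with pressure $\bar p$ satisfies, to leading order,
\[
\theta_{tt}+\theta_t-\Delta\theta=\dv(k'\theta\,\nabla\bar p).
\]
A strong pressure gradient therefore amplifies short waves, at a rate independent of their frequency. This is the instability that appears when Whitham's subcharacteristic condition fails \cite{whitham}. Along rays that leave a line segment at time $0$, the amplification can be infinite even though $\nabla\bar p\in L^2$.

We combine such an amplifier with a switch that acts at times $t_n\searrow0$. The switch injects a wave of relative amplitude $y_n\in[0,1]$, and it does so only if it detects almost no wave from earlier times. In caricature,
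\[
y_n=\phi\Big(\sum_{m>n}y_m^2\Big),\qquad \phi\text{ continuous},\quad\phi(0)=1,\quad\phi=0\text{ on }[1,\infty].
\]
This recursion has no solution. If $\sum y_m^2<\infty$ then $y_n\to1$, and if $\sum y_m^2=\infty$ then every $y_n$ vanishes.

The main difficulty is that {\em every} weak solution must be excluded. No uniqueness theorem is available, and a solution might contain waves that we never injected. Such waves could concentrate, saturate the amplifier and change frequency. We control them through the energy that they lose in doing so.

Peano's theorem fails in infinite dimensions, by examples of Dieudonn\'e \cite{dieudonne} and Godunov \cite{godunov}; see also \cite{hajek}. The recursion above is in that spirit, and is close to Kakutani's fixed-point-free map \cite{kakutani}. In those examples the vector field is chosen freely, whereas we may choose only one scalar function and the sources. For $z_{xy}=f(x,y,z,z_x,z_y)$ with $f$ merely continuous, non-existence of classical solutions goes back to Hartman and Wintner \cite{hw}.

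Three further ideas are borrowed. Assembling an evolution from simple gates is a theme of Tao \cite{tao}. The principle that correlations can change only when energy is lost is suggested by the theory of odd nonexpansive maps \cite{bbr}. The test functions of Section \ref{sec:inf} are the Riesz products of Salem and Zygmund \cite{sz}. Theorem \ref{th:gen} is much softer than Theorem \ref{th:non}, and follows the category method of Alexiewicz--Orlicz \cite{ao} and Lasota--Yorke \cite{ly}.

\section{Construction of the Permeability and the Sources}

Measure lengths in units of $k_0\sqrt{\rho(\lambda+2\mu)}$, time in units of $k_0\rho$, and pressure in units of $\lambda+2\mu$. The dilation is unchanged. So in Sections 3--6 we assume that $\rho=k_0=\lambda+2\mu=1$. The numerical exponents below are convenient and far from optimal.

\subsection{The Permeability}

Let $\mathbb Q=\nabla\Delta^{-1}\dv$ on $\R^3$, and let $\beta=10^{10}$. Let $\varepsilon$ be a negative power of $2$ with $10^4\beta\varepsilon\le1$ and $2\varepsilon^2\|\mathbb Q\|_{\mathscr L(L^4)}\le1$. A {\em level} is a number $A=\varepsilon^24^{-j}$, $j=0,1,\dots$. We write $A\simeq x$ for the level with $x\le A<4x$. Put
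\[
g_A(s)=\max\{-A,\min\{s,A\}\}.
\]
Let $\kappa$ be the even continuous function such that, for each level $A$,
\begin{equation}\label{window}
\kappa(\sqrt A+s)=g_A(s)\qquad\text{for }|s|\le\sqrt A/10,
\end{equation}
and $\kappa(\sqrt A+s)$ returns affinely to zero as $|s|$ grows to $\sqrt A/5$. Elsewhere on $[0,\infty)$ we set $\kappa=0$. The intervals involved are disjoint. The function $\kappa$ is $1$-Lipschitz and $|\kappa(s)|\le\min\{2s^2,\varepsilon^2\}$. Hence
\begin{equation}\label{kbound}
|\kappa(\bar\theta+\theta)-\kappa(\bar\theta)|\le6\bar\theta^2+2\varepsilon|\theta|\qquad(\bar\theta,\theta\in\R).
\end{equation}
It suffices to prove Theorem \ref{th:non} for this $\kappa$. Indeed, $\varepsilon$ may be arbitrarily small. The Lipschitz constant is made small by passing to $\kappa(\cdot/M)$ and multiplying $\bu,p,\bF,S$ by a large number $M$.

\subsection{Geometry}\label{sec:geo}

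Let $\mathcal G$ be the Dirichlet Green function of $-\Delta$ in $\Omega$. Fix $x^2\in\Omega$ and a unit vector $\bn_2$, and set $H(x)=\bn_2\cdot\nabla_y\mathcal G(x,y)|_{y=x^2}$. Choose $x^1\ne x^2$ with $\nabla H(x^1)\ne0$. Take coordinates $x=(x',x_3)$ in which $x^1=0$ and $\nabla H(0)$ is a positive multiple of $\bn_1=(0,0,1)$.

Write $B_i(s)$ for the ball of radius $s$ about $x^i$. Fix $R$ so small that the two {\em zones} $B_i(6R)$ are disjoint subsets of $\Omega$, and that $\omega\cdot\nabla H$ has a positive lower bound on $B_1(R)$ over all unit vectors $\omega$ with $\omega_3\ge1/2$. Zone 1 will carry the amplified wave and zone 2 the switch.

Let $\tau\in C_c^\infty(\R^2;[0,1])$ equal $\sqrt{1-|z|^2}$ for $|z|\le1/2$. Define the phases
\[
\varphi_1=x_3+t\,\tau(x'/t),\qquad\varphi_2=\bn_2\cdot(x-x^2),\qquad\text{so that }\bn_i\cdot\nabla\varphi_i=1.
\]
In the cone $|x'|\le t/2$, the ray direction
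\[
\omega:=\nabla\varphi_1/\partial_t\varphi_1=\big(-x'/t,\sqrt{1-|x'|^2/t^2}\big)
\]
is a unit vector. We fix the following nonnegative smooth functions.
\begin{itemize}
\item $\alpha=t^{-1}\alpha_0(x'/t)$, where $\alpha_0$ is supported in $|z|<1/4$ and $\|\alpha_0\|_{L^2(\R^2)}=1$.
\item $\alpha_1\le1$, supported in $|z|<1/2$ and equal to $1$ for $|z|\le1/4$.
\item $\psi$, supported in $(-R/8,R/8)$, with $\|\psi\|_{L^2(\R)}=1$.
\item $\psi_1=\psi_1(x_3)\le1$, supported in $(-R/2,R/2)$ and equal to $1$ on $[-R/4,R/4]$.
\item $\Phi_r=\Phi((x-x^2)/r)$, where $\Phi\le1$ is supported in the unit ball and equals $1$ for $|x|\le1/2$.
\end{itemize}
Put $\bb=\alpha_1(x'/t)\psi_1\omega$. Then $|\bb|\le1$ and $|\nabla\bb|\le C/t$.

The letter $K$ denotes constants that depend only on the choices in this subsection. The construction has three further parameters: $L\ge1$, $\delta\in(0,1)$ and $D\ge2$. The first two depend only on constants of type $K$, and are fixed in Section \ref{sec:inf}. The third is fixed afterwards, by \eqref{D}. Constants $C$ may depend on all of these. All statements are made for sufficiently small $t$ and sufficiently large $n$.

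\subsection{Time Scales}

Let $t_n=2^{-10^n}$ and $\mathcal T=\bigcup_{n\ge1}[2t_{n+1},t_n^5]$. Define the amplification rate and the reference amplitude by
\[
\gamma(t)=\frac{2\beta}t1_{\mathcal T}(t),\qquad a(t)=t_1^\beta\exp\Big(\frac12\int_{t_1}^t\gamma\Big).
\]
The function $a$ is nondecreasing, is constant on each $[t_n^5,2t_n]$, and satisfies $a(2t)\le2^\beta a(t)$. Since $a(t_{n+1})=(2t_n^5)^\beta a(t_n)$ and $a(t_n)\ge t_n^\beta$, we have
\begin{equation}\label{a}
a(t)\le Ct^{\beta/20},\qquad t^{-10^4}\le a(t)^{-0.0001},\qquad a(t_{n+1})\le Ca(t_n)^6.
\end{equation}

\subsection{Pumps and Gratings}

A {\em device} consists of a zone $i$, an interval $I$ contained in a dyadic interval $[t,2t]$, a level $A$, a number $\sigma\in[0,2A]$, and smooth functions $\Lambda,\xi$ on $B_i(R)\times I$ with compact support in space and $|\xi|\le1$. It is a {\em pump} if $\xi=0$, and a {\em grating} if $\Lambda=0$ and $\sigma=0$. A pump will exert a prescribed nonlinear force on the dilation. A grating will modulate the permeability, and thereby turn a slowly varying pressure gradient into a wave.

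Put $\nu=A^{1/100}$. Let $\mathsf T$ be a smooth $1$-periodic function with $|\mathsf T|,|\mathsf T'|\le1$ and $|\mathsf T^{(j)}|\le C\nu^{1-j}$, such that $\mathsf T'=\pm1$ off a set of measure $\nu$ per period. Let $\Xi$ be a cutoff with values in $[0,1]$, supported in $B_i(R+\nu)\times\operatorname{int}I$, with $|\partial^j\Xi|\le C\nu^{-j}$. We require $\Xi=1$ on $B_i(R)$ at all times of $I$ farther than $\nu$ from its ends. The device contributes the fields
\begin{equation}\label{device}
\bar p=\Xi W\Lambda,\qquad\bar\bu=\Xi\big[W(\sqrt A+A\xi)+\sigma\varphi_i\big]\bn_i,\qquad\text{where }W=\nu^2\,\mathsf T(\varphi_i/\nu^2).
\end{equation}
We now list the devices.

\smallskip
\noindent\underline{The amplifier.} On each dyadic interval $[t,2t]\subset\mathcal T$, place a pump in zone 1 with $\Lambda\nabla\varphi_1=\gamma\bb$, $\sigma=0$ and $A\simeq La(2t)/t$.

\smallskip
\noindent\underline{Stage $n$.} Here $t=t_n$, $a=a(t_n)$, and $s$ is the running time. Set $r=t^{1/2}$, $N=N_n=t^{-2}$, $\eta\simeq t^{2000}$, and
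\[
I^1_n=[t,t+t^{3/2}],\qquad I_n^2=[\tfrac54t,\tfrac32t],\qquad I_n^3=[\tfrac74t,\tfrac74t+t^{3/2}].
\]
The threshold function
\[
\Upsilon(b)=\frac1{2\pi}\int_0^{2\pi}(b\cos z+D-\delta)_-\,dz
\]
is continuous and nondecreasing on $[0,\infty)$. It vanishes on $[0,D-\delta]$, and $\Upsilon(D)>0$. Let $c_1>0$ be a constant, depending only on the geometry, so small that $|\xi|\le1$ in (S3) below. Define $a_1$, $a_2$, $\mathfrak m$ and $\gamma_n$ by
\begin{equation}\label{a12}
a_1=\tfrac12\eta at^{5/4},\quad\mathfrak m=t^{-1}(r/2)^3\|\Phi\|_1\Upsilon(D)a_2,\quad c_1\eta t\,\mathfrak m=at^{-3/2},\quad\gamma_n|I_n^2|=2\log\frac{a_2}{a_1}.
\end{equation}
In particular $a_2/a_1\le t^{-4005}$. The stage has three parts.
\begin{itemize}
\item[(S1)] {\em Detection}, on $I_n^1$. Zone 1 has a pump with $\Lambda=-t^{-1/4}\alpha\psi_1/(\nabla H\cdot\nabla\varphi_1)$ and $\sigma=A\simeq at^{-2}$. Zone 2 has a grating of level $\eta$ with $\xi=\Phi_r\cos(N(\varphi_2+s))$. We also set $\Gext=D\eta at^{-1/4}\xi\bn_2$ on $I_n^1$. At all times outside the intervals $I^1_n$, we set $\Gext=0$.
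\item[(S2)] {\em Amplification of the reading}, on $I_n^2$. Zone 2 has a pump with $\Lambda=\gamma_n\Phi_{2r}$, $\sigma=0$ and $A\simeq2Da_2$.
\item[(S3)] {\em Injection}, on $I_n^3$. Zone 2 has a pump with $\Lambda=-t^{-1}\Phi_{r/2}$, $A\simeq2Da_2$ and $\sigma=A+(D-\delta)a_2$. Zone 1 has a grating of level $\eta$ with $\xi=-c_1t\,\alpha\,\psi(\varphi_1)\cos(N\varphi_1)/(\omega\cdot\nabla H)$.
\end{itemize}
We keep only the devices, and the pieces of $\Gext$, that act before a sufficiently small time $t_*$. From now on $\bar p$ and $\bar\bu$ denote the sums of the fields \eqref{device}, and $\bar\theta=\dv\bar\bu$. At most one device acts in each zone at any time.

Every device has $\nu\le2t^{20}$. Every grating has $|\partial^j\xi|\le Ct^{-2j}$. Every pump has
\begin{equation}\label{pumpsize}
a\le A\le t^{-3000}a,\qquad|\Lambda\nabla\varphi_i|\le t^{-2},\qquad|\partial\Lambda|\le t^{-4}.
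\end{equation}
Let $\cV_i(t)=\sup_x|\Lambda\nabla\varphi_i|$ for the pump acting in zone $i$, with $\cV_i=0$ if there is none, and let $\cV=\cV_1+\cV_2$. Differentiating \eqref{device} gives $|\bar\theta|\le2\sqrt A$ and $|\nabla\bar p|\le2\cV_i$ in zone $i$.

Call a point of $B_i(R)\times I$ {\em good} if $\Xi=1$ and $\mathsf T'(\varphi_i/\nu^2)=\pm1$ there. The remaining points of $B_i(R+\nu)\times I$ have measure at most $C\nu$. At good points of a pump,
\begin{equation}\label{good}
\bar\theta=\pm\sqrt A+\sigma,\qquad\nabla\bar p=\pm\Lambda\nabla\varphi_i+W\nabla\Lambda,
\end{equation}
with the same sign in both formulas. At good points of a grating, $|\bar\theta|=\sqrt\eta+\eta\xi+O(\nu\eta)$. Let $\kappa_g$ equal $\kappa(\bar\theta)$ in a zone where a grating is acting, and $0$ otherwise. By \eqref{window}, each grating satisfies
\begin{equation}\label{grating}
|\kappa_g|\le8\eta,\qquad\int_I\|\kappa_g-\eta\xi\|\le C\eta t^{10}.
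\end{equation}

\subsection{The Sources}

With $k=1+\kappa$, define
\begin{equation}\label{sources}
\bF=\bar\bu_{tt}+\cE\bar\bu+\nabla\bar p,\qquad S=\dv\big[\bar\bu_t-k(\bar\theta)\nabla\bar p+\Gext\big].
\end{equation}

\begin{lemma}\label{lem:data}
These sources lie in the spaces of Theorem \ref{th:non}, and their norms tend to $0$ as $t_*\to0$.
\end{lemma}

\begin{proof}
Each device has $\|\bar\bu\|_{C^3}\le C\sqrt A\,\nu^{-6}=CA^{0.44}$. So $\bar\bu$ is $C^3$ up to $t=0$, with zero Cauchy data and small norm. The field $\Gext$ is uniformly small. For a pump, $|\partial\bar p|\le C\sup|\Lambda|$ and $\bar p$ is supported in the support of $\Lambda$. Hence $\iint|\partial\bar p|^2\le Ct$ for the amplifier pumps, for (S1) and for (S3), while $\iint|\partial\bar p|^2\le Ct^{1/2}\log^2t$ for (S2). These bounds are summable over dyadic $t$.
\end{proof}

\section{Translation to an Acoustic System and A Priori Estimates}

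Throughout Sections 4--6 we assume, for a contradiction, that $(\bu,p)$ is a weak solution on some interval $(0,T)$, with the sources \eqref{sources} and zero initial data.

\subsection{Translation}

Set $\bw=\bu-\bar\bu$, $q=p-\bar p$, $\theta=\dv\bw$ and $\tilde\kappa=\kappa(\bar\theta+\theta)-\kappa(\bar\theta)$. Define
\[
\bG_0=\tilde\kappa\nabla\bar p+\Gext,\qquad\bG=\bG_0+\kappa(\bar\theta+\theta)\nabla q.
\]
Both fields are square integrable in space and time. The system becomes
\begin{equation}\label{pert}
\bw_{tt}+\cE\bw+\nabla q=0,\qquad\Delta q=\dv(\bw_t-\bG).
\end{equation}
Taking the divergence of the first equation gives $\theta_{tt}+\theta_t-\Delta\theta=\dv\bG$ in $\Omega$.

Let $\cA(\Theta,\bv)=(\dv\bv,\nabla\Theta)$, a skew-adjoint operator on $L^2(\R^3;\R^4)$. Let $Z=(\Theta,\bv)$ solve
\[
\partial_tZ=\cA Z+(0,\bG-\bv)\quad\text{on }\R^3,\qquad Z(0)=0.
\]
Then $\Theta$ satisfies the same damped wave equation as $\theta$. By finite speed of propagation, $\Theta=\theta$ on $B_i(5R)$ for $t<R$. On these balls we therefore have $\dv\bv=\dv\bw_t$ and $\Delta q=\dv(\bv-\bG)$.

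\subsection{Energy Estimates}

Let $\cN=(\|\bw_t\|^2+e(\bw,\bw))^{1/2}+\|Z\|$. Note that $\|\theta\|\le\cN$.

\begin{lemma}\label{lem:apriori}
We have:
\begin{itemize}
\item[(a)] $\cN+\|\nabla q\|+\|\bG_0\|+\|\bG\|\le Ca^{0.999}$ for a.e.\ $t$.
\item[(b)] $\cN\le C_0a(t_n)$ on $[t_n^5,t_n]\cup I_n^1$, where $C_0$ is independent of $\delta$ and $D$.
\item[(c)] $\cN\le t_n^{-1/50}a_2r^{3/2}$ on $[t_n,2t_n]$.
\end{itemize}
\end{lemma}

\begin{proof}
Testing the second equation of \eqref{pert} with $q$ gives $\|\nabla q\|\le2(\|\bw_t\|+\|\bG_0\|)$. Hence
\[
\cN'\le\|\nabla q\|+\|\bG\|\le5(\cN+\|\bG_0\|).
\]
By \eqref{kbound}, $\|\bG_0\|\le4\varepsilon\cV\cN+\mathfrak f$, where $\mathfrak f=24A\|\nabla\bar p\|+\|\Gext\|$ and $A$ is the level of the acting pump.

We have $\cV=\gamma$ on $\mathcal T$ and $\int_{t_n}^{2t_n}\cV\le10^4\log(1/t_n)$. So $\int_s^t\cV\le3\beta\log(1/s)$, and $\exp(20\varepsilon\int_s^t\cV)\le s^{-1/100}$. Also $\cN(s)\le Cs^{1/2}$, because $\nabla q$ and $\bG$ are square integrable. Apply Gr\"onwall's inequality on $[s,t]$ and let $s\to0$. This gives
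\begin{equation}\label{duh}
\cN(t)\le5e^5\int_0^t\exp\Big(20\varepsilon\int_s^t\cV\Big)\mathfrak f(s)\,ds.
\end{equation}
Since $\mathfrak f(s)\le s^{-5000}a(s)$, (a) follows from \eqref{a}.

For (b), let $t\in[t_n^5,t_n]$. The times $s\le2t_{n+1}$ contribute at most $Ca(t_{n+1})^{0.999}=o(a(t_n))$ to \eqref{duh}. For $s\in[2t_{n+1},t_n^5]$ the exponential is at most $(a(t)/a(s))^{1/2}$. At these times $\mathfrak f\le2^\beta KL\gamma a$, because $\bar p$ is supported in a set of volume at most $Ks^2$. As $\gamma a=2a'$, the bound follows. It extends to $I_n^1$, because $\|\bG_0\|\le2\cV\cN+\|\Gext\|$ while $\int_{I^1_n}\cV\le Ct_n^{1/4}$ and $\int_{I_n^1}\|\Gext\|=o(a(t_n))$.

For (c), apply Gr\"onwall's inequality from $t_n$ and use $\int_{t_n}^{2t_n}\mathfrak f\le C\log(1/t_n)\,a_2r^{3/2}$.
\end{proof}

We can now fix
\begin{equation}\label{D}
D=2+C_0\|\psi_1\|_{L^2(\R)}.
\end{equation}

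\subsection{Localization}

Call a function of time {\em negligible} if its integral over $(0,t)$ is at most $Ca(t)^{1.001}$. We write $\negl$ for any nonnegative negligible function. By \eqref{a}, $\int_0^t\negl/a\le Ct$.

Define the set of large dilation by
\[
E(t)=\{x\in\Omega:|\theta(x,t)|>a(t)^{2/3}\}.
\]
Lemma \ref{lem:apriori}(a) gives $|E|\le a^{1/2}$. Let $\bG_P$ be the ideal force of the pumps, equal on the interval of each pump to
\[
\bG_P=\Lambda\nabla\varphi_i\,\big[g_A(\sigma+\theta)-g_A(\sigma)\big].
\]
Let $\chi_i\in C_c^\infty(B_i(4R);[0,1])$ equal $1$ on $B_i(3R)$, and put $Z_i=\chi_iZ$.

\begin{lemma}\label{lem:loc}
For $i=1,2$,
\begin{equation}\label{Zi}
\partial_tZ_i=\cA Z_i+\big(0,\ \chi_i(\bG_P+\Gext+\kappa_g\nabla q)+\bh_i\big)+\bff_i.
\end{equation}
Here $\bh_i$ is supported in $E$, $\|\bh_i\|\le8\varepsilon\cV_i\|\chi_i\theta\|_{L^2(E)}$, and $\|\bff_i\|\le2\|Z_i\|+\negl$.
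\end{lemma}

\begin{proof}
\underline{Step I: the pumps.} Write $\bG_0=\bG_P+\Gext+\bh_0+\bff_0$, where $\bh_0=(\tilde\kappa\nabla\bar p-\bG_P)1_E$. On $E$ we have $24A\le\varepsilon|\theta|$. So \eqref{kbound} gives $|\bh_0|\le7\varepsilon\cV_i|\theta|$ in zone $i$.

Off $E$ we have $|\sigma+\theta|\le\sqrt A/10$ and $|\tilde\kappa|\le CA$ in the zone of a pump. At good points off $E$, \eqref{window}, \eqref{good} and the evenness of $\kappa$ give
\[
\tilde\kappa=\pm[g_A(\sigma+\theta)-g_A(\sigma)],\qquad\text{so that}\quad\bff_0=\tilde\kappa W\nabla\Lambda.
\]
At the other points $|\bff_0|\le CAt^{-2}$. Each pump thus contributes at most $Ct^{-4}A^{1.005}$ to $\int\|\bff_0\|$. By \eqref{a} and \eqref{pumpsize}, $\|\bff_0\|$ is negligible.

\underline{Step II: the term $\kappa(\bar\theta+\theta)\nabla q$.} We have $|\kappa(\bar\theta)-\kappa_g|\le a^{2/3}$ everywhere, and $|\tilde\kappa|\le a^{2/3}$ off $E$. Therefore
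\begin{equation}\label{Gsplit}
\bG=\bG_P+\Gext+\kappa_g\nabla q+\bh_0+\tilde\kappa1_E\nabla q+\bff_0',\qquad\|\bff_0'\|\le\negl.
\end{equation}
Let $\chi$ be a smooth cutoff supported in $B_i(5R)$, with values in $[0,1]$ and bounded derivatives. It may depend on time. From
\[
\Delta(\chi q)=\dv[\chi(\bv-\bG)]+\nabla\chi\cdot(2\nabla q-\bv+\bG)+q\Delta\chi
\]
and Sobolev's inequality, the field $\mathbf P=\chi\nabla q$ satisfies
\[
\mathbf P+\mathbb Q\big[\kappa(\bar\theta+\theta)\mathbf P\big]=\mathbb Q[\chi(\bv-\bG_0)]+\mathbf Y,\qquad\|\mathbf Y\|_2+\|\mathbf Y\|_4\le Ca^{0.999}.
\]
By the choice of $\varepsilon$, a Neumann series inverts the left side on both $L^2$ and $L^4$, with norm at most $2$. Also $|\bG_P|+|\Gext|\le Ca^{0.999}$. Hence $\mathbf P=\mathbf P_1+\mathbf P_2$, where
\[
\|\mathbf P_1\|_4\le Ca^{0.999},\qquad\|\mathbf P_2\|\le2\|\chi(\bv-\bh_0-\bff_0)\|.
\]
By H\"older's inequality, $\|\mathbf P_1\|_{L^2(E)}\le|E|^{1/4}\|\mathbf P_1\|_4$ is negligible. Since $|\tilde\kappa|\le2\varepsilon^2$, we obtain
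\[
\|\chi\tilde\kappa1_E\nabla q\|\le4\varepsilon^2\|\chi\bh_0\|+4\varepsilon^2\|\chi\bv\|+\negl.
\]
Split this term into two scalar multiples of itself, the first of norm at most $4\varepsilon^2\|\chi\bh_0\|$, and add the first to $\chi\bh_0$. The result is
\begin{equation}\label{chiG}
\chi\bG=\chi(\bG_P+\Gext+\kappa_g\nabla q)+\bh+\bff,\qquad\|\bh\|\le\tfrac87\|\chi\bh_0\|,\quad\|\bff\|\le\|\chi\bv\|+\negl,
\end{equation}
with $\bh$ supported in $E$.

\underline{Step III: the commutators.} Choose $\chi$ supported in $2R<|x-x^i|<5R$, equal to $1$ for $3R\le|x-x^i|\le4R$, and with $\chi_t+|\nabla\chi|\le0$. This is possible for small $t$. No device acts on the support of $\chi$. So the local energy inequality and \eqref{chiG} give
\[
\|\chi Z\|'\le\|\chi\bG\|\le\|\chi Z\|+\negl.
\]
Thus $\|\chi Z\|\le Ca^{1.001}$, and the commutator $[\cA,\chi_i]Z$ is negligible. Now use \eqref{chiG} with $\chi=\chi_i$, and include the damping term $-\chi_i\bv$ in $\bff_i$.
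\end{proof}

\subsection{The Pressure Far From a Pump}

The two zones communicate through the elliptic equation for $q$.

\begin{lemma}\label{lem:far}
Let $I$ be $I_n^1$ or $I_n^3$, and let $j$ be the zone of the grating. Put
\[
\bq(x,s)=-\nabla_x\int\nabla_y\mathcal G(x,y)\cdot\bG_P(y,s)\,dy,\qquad\mathcal M=\sup_I\|\bG_P\|_1,\qquad\cN_I=\sup_I\cN.
\]
Then
\[
\int_I\|\chi_j\kappa_g\nabla q-\eta\xi\bq\|\le C\eta\Big[\cN_I\int_I\|\xi\|+t_n^{10}(\mathcal M+\cN_I)+\int_I\big(\|Z_j\|+\|\Gext\|\big)\Big]+\int_I\negl.
\]
\end{lemma}

\begin{proof}
By \eqref{pert}, $\nabla q$ is the orthogonal projection onto $\nabla V$ of
\[
\bw_t-\bG=-(1-\chi_j)\bG+(\bw_t-\chi_j\bv)+\chi_j(\bv-\bG).
\]
We estimate the three projections on $B_j(2R)$.

By \eqref{Gsplit} and $|E|\le a^{1/2}$, the field $(1-\chi_j)\bG-\bG_P$ has negligible $L^{4/3}$ norm. By elliptic regularity \cite[Chapter 9]{gt}, $\nabla_x\nabla_y\mathcal G(x,\cdot)$ is bounded in $L^4(\Omega\setminus B_j(3R))$ for $x\in B_j(2R)$. So the first projection is $\bq+O(\negl)$, uniformly. Note that $|\bq|\le C\mathcal M$.

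The second field is divergence-free on $B_j(3R)$. Its projection is therefore harmonic there, and is uniformly $O(\cN)$ on $B_j(2R)$.

The third projection has $L^2$ norm at most $\|Z_j\|+\|\chi_j\bG\|$. By \eqref{chiG} and \eqref{grating}, this is at most $2\|Z_j\|+\|\Gext\|+8\eta\|\nabla q\|_{L^2(B_j(2R))}+\negl$. After absorption it is at most $C(\|Z_j\|+\|\Gext\|+\eta\mathcal M+\eta\cN)+\negl$.

Multiply the three estimates by $\kappa_g$, integrate over $I$, and use \eqref{grating}.
\end{proof}

\section{Analysis of a Single Stage}

Normalize the wave in zone 1 by setting $X=(\vartheta,\bz)=Z_1/a$. With $A$ the level of the pump in (S1), define
\[
d(s)=\int\alpha\psi_1\min\{\vartheta_-,2A/a\}\,dx\qquad(s\in I_n^1).
\]
Let $d_n$ be the mean of $d$ over $I_n^1$. By Lemma \ref{lem:apriori}(b) and \eqref{D}, $0\le d_n\le D$. The output of the switch is
\begin{equation}\label{yn}
y_n=\Upsilon(D-d_n)/\Upsilon(D)\in[0,1].
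\end{equation}
Thus $y_n=0$ if $d_n\ge\delta$, and $y_n\to1$ if $d_n\to0$. Finally, set
\[
\bj_n=t_n^{-3/2}1_{I_n^3}\,\alpha\,\psi(\varphi_1)\cos(N_n\varphi_1)\frac{\nabla H}{\omega\cdot\nabla H}.
\]
Then $\int\|\bj_n\|\,ds\le K$ and $\int\|\bj_n\|_{H^2}\,ds\le Ct_n^{-4}$.

\begin{proposition}\label{prop:stage}
On $[t_n,2t_n]$ we have $\|X\|\le C$, and
\[
\int_{t_n}^{2t_n}\big\|\partial_tX-\cA X-(0,y_n\bj_n)\big\|\,ds\le Ct_n^{1/5}.
\]
\end{proposition}

\begin{proof}
We use the notation of stage $n$. By \eqref{a}, every negligible function has integral at most $at^{10^4}$ over $(0,2t)$. No device acts in zone 2 during $[2t_{n+1},t_n]$. So Lemmas \ref{lem:apriori}(a) and \ref{lem:loc}, together with \eqref{a}, give $\|Z_2(t)\|\le Ca^{1.001}$.

\underline{Step I: detection.} Since $g_A(A+x)-A=-\min\{x_-,2A\}$, on $I_n^1$ we have
\[
\bG_P=t^{-1/4}\alpha\psi_1\min\{\theta_-,2A\}\frac{\nabla\varphi_1}{\nabla H\cdot\nabla\varphi_1}.
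\]
Hence $\mathcal M\le Cat^{-1/4}$. By the symmetry of $\mathcal G$,
\[
\bn_2\cdot\bq(x^2,s)=-\int\nabla H\cdot\bG_P\,dx=-at^{-1/4}d(s).
\]
Let $\mathbf k(s)=D\bn_2+a^{-1}t^{1/4}\bq(x^2,s)$. This vector is bounded, and $\bn_2\cdot\mathbf k=D-d$. On the support of $\Phi_r$ we have $\bq=\bq(x^2,s)+O(r\mathcal M)$. So Lemmas \ref{lem:far} and \ref{lem:apriori}(b) give
\begin{equation}\label{input}
\int_{I_n^1}\big\|\Gext+\chi_2\kappa_g\nabla q-\eta at^{-1/4}\xi\mathbf k\big\|\le Ct^{1/4}a_1r^{3/2}+C\int_{I_n^1}\|Z_2\|.
\end{equation}

\underline{Step II: a reference wave.} Let $(\mathsf a,\mathsf b)\in\mathbb C\times\mathbb C^3$ vanish at $s=t$ and solve
\[
\mathsf a'=\ii N\bn_2\cdot\mathsf b,\qquad\mathsf b'=(\ii N+\gamma_n1_{I_n^2})\,\mathsf a\,\bn_2+\eta at^{-1/4}e^{\ii Ns}\mathbf k1_{I_n^1}.
\]
Put $\Gamma(s)=\exp(\frac12\int_t^s\gamma_n1_{I_n^2})$, whose final value is $a_2/a_1$. The energy inequality gives $|(\mathsf a,\mathsf b)|\le Ca_1\Gamma$. Between $I_n^1$ and $I_n^2$,
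\[
\mathsf a+\bn_2\cdot\mathsf b=2a_1(D-d_n)e^{\ii Ns}.
\]
On $I_n^2$, the pair $(\mathsf a,\bn_2\cdot\mathsf b)$ solves a constant-coefficient system. Its eigenvalues are $\pm(\ii N+\gamma_n/2+O(\gamma_n^2/N))$, with eigenvectors $(1,\pm1)+O(\gamma_n/N)$. Since $\gamma_n\le Ct^{-1}\log(1/t)$, for $s\ge5t/4$ we get
\begin{equation}\label{amp}
\mathsf a(s)=a_1\Gamma(s)\big[(D-d_n)e^{\ii Ns}+O(t^{1/2})\big]+O(a_1).
\end{equation}
In particular $|\mathsf a|\le2Da_2$, which does not exceed the level of the pump in (S2).

Let $Z^*=(\theta^*,\bv^*)=\Phi_r\operatorname{Re}[(\mathsf a,\mathsf b)e^{\ii N\varphi_2}]$. Up to an error of norm $Cr^{-1}a_1\Gamma r^{3/2}$, caused by $\nabla\Phi_r$,
\[
\partial_tZ^*-\cA Z^*=\big(0,\ \gamma_n1_{I_n^2}\Phi_{2r}\,g_A(\theta^*)\bn_2+\eta at^{-1/4}\xi\mathbf k1_{I_n^1}\big).
\]

\underline{Step III: comparison.} Let $Y=Z_2-Z^*$, and subtract the last equation from \eqref{Zi}. On $I_n^2$, the two pump forces differ pointwise by at most $\gamma_n|\theta-\theta^*|$. This difference acts only on the velocity component, so it contributes at most $\frac12\gamma_n\|Y\|$ to $\|Y\|'$. On the same interval $\|\bh_2\|\le8\varepsilon\gamma_n\|Y\|+\negl$, because $|E|\le a^{1/2}$. On $I_n^3$ we use $\|\bG_P\|+\|\bh_2\|\le2t^{-1}\|Z_2\|$. Altogether,
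\[
\|Y\|'\le\big[(\tfrac12+8\varepsilon)\gamma_n1_{I_n^2}+C+Ct^{-1}1_{I_n^3}\big]\|Y\|+C\big(r^{-1}+t^{-1}1_{I_n^3}\big)a_1\Gamma r^{3/2}+\mathfrak e+\negl,
\]
where $\mathfrak e$ is the integrand on the left of \eqref{input}. Gr\"onwall's inequality yields
\begin{equation}\label{Y}
\|Y\|\le C(a_2/a_1)^{16\varepsilon}t^{1/4}a_2r^{3/2}\le t^{1/5}a_2r^{3/2}\qquad\text{on }[t,2t].
\end{equation}

\underline{Step IV: injection.} On $I_n^3$,
\[
\bG_P=t^{-1}\Phi_{r/2}\min\big\{(\theta+(D-\delta)a_2)_-,2A\big\}\bn_2.
\]
The minimum is a $1$-Lipschitz function of $\theta$. By \eqref{amp} and \eqref{Y}, we may replace $\theta$ by $a_2(D-d_n)\cos(N(\varphi_2+s))$ at a cost $O(t^{1/5}\mathfrak m)$ in $L^1$. For this function the truncation at $2A$ is inactive. Averaging over periods costs a further $O(\mathfrak m/(Nr))$. Hence
\[
\int\bG_P\,dx=\mathfrak m\,\big(y_n+O(t^{1/5})\big)\bn_2,\qquad\mathcal M\le C\mathfrak m.
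\]
Since $\bG_P$ is supported in $B_2(r)$, we have $\bq=-\mathfrak m(y_n\nabla H+O(t^{1/5}))$ on $B_1(R)$. By \eqref{a12},
\[
\int_{I_n^3}\|\eta\xi\bq-ay_n\bj_n\|\le Cat^{1/5}.
\]
Lemma \ref{lem:apriori}(c) gives $\cN_I\le Ct^{0.23}\mathfrak m$, and $\int_{I_n^3}\|\xi\|\le Ct^{5/2}$. So Lemma \ref{lem:far} yields
\[
\int_{I_n^3}\|\chi_1\kappa_g\nabla q-ay_n\bj_n\|\le Cat^{1/5}+C\int_{I_n^3}\|Z_1\|.
\]
Apart from $\bff_1$, the only other force in zone 1 acts on $I_n^1$. There $\|\bG_P\|+\|\bh_1\|\le2\cV_1\|Z_1\|$, and $\int_{I_n^1}\cV_1\le Ct^{1/4}$. Since $\|X(t)\|\le C_0$, the proposition follows from \eqref{Zi} and Gr\"onwall's inequality.
\end{proof}

\section{Non-existence - Proof of Theorem \ref{th:non}}

\subsection{The Equation for the Normalized Wave}

For $t\in\mathcal T$, let $\ell=A/a$, where $A$ is the level of the amplifier pump, and let $g=g_\ell(\vartheta)$. Then $L/t\le\ell\le C/t$ and $\ell|E|^{1/2}\le t^2$. Lemma \ref{lem:loc} and Proposition \ref{prop:stage} combine to give
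\begin{equation}\label{X}
\partial_tX=\cA X-\frac\gamma2X+\Big(0,\ \gamma\bb g+\gamma\bh+\sum_ny_n\bj_n\Big)+\bff.
\end{equation}
Here $\bh$ is supported in $E$, and
\begin{equation}\label{Xbounds}
\|\bh\|\le\tfrac1{10}\|\vartheta\|_{L^2(E)},\qquad\|X\|\le C,\qquad\int_0^t\|\bff\|\le Ct^{1/5}.
\end{equation}
To check the last two bounds, note that between stages $\|\bff\|\le2\|X\|+\negl/a$ and $\|\bb g\|\le C$. Hence $\|X\|'\le(2-\frac25\gamma)\|X\|+C\gamma+\negl/a$ there, and $X$ is bounded at the end of each stage.

The first lemma says that the wave entering stage $n$ has almost no low frequencies.

\begin{lemma}\label{lem:low}
For $s\in[t_n,2t_n]$ and $\Psi\in H^2(\R^3;\R^4)$,
\[
|\langle X(s),\Psi\rangle|\le Ct_n^5\|\Psi\|_{H^2}+\big(Ky_n1_{\{s>7t_n/4\}}+Ct_n^{1/5}\big)\|\Psi\|.
\]
\end{lemma}

\begin{proof}
Apply Duhamel's formula from time $0$ to $Z_1=aX$. The group generated by $\cA$ is unitary on $L^2$ and on $H^{-2}$. The force $a\gamma(\bb g+\bh)$ has $L^1$ norm at most $Ca$, and it vanishes on $[t_n^5,2t_n]$. Since $L^1\subset H^{-2}$, it produces the first term. The force $a\bff$ and the injections of earlier stages contribute at most $Ca(t_n)t_n^{1/5}$ in $L^2$. The injection of stage $n$ contributes at most $Ka(t_n)y_n$, and only after time $7t_n/4$.
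\end{proof}

Let $P$ be the identity, or convolution with an even probability density. The lemma gives
\begin{equation}\label{inj}
\Big|\int\langle(0,y_n\bj_n),PX\rangle\,ds\Big|\le Ky_n^2+Ct_n^{1/5}.
\end{equation}

For $t\in\mathcal T$, define the loss rate and the accumulated loss by
\[
\cD=\|\bz-\bb g\|^2+\int(\vartheta^2-|\bb|^2g^2)\,dx,\qquad\cL(s,t)=\int_s^t\gamma\cD.
\]
Let $\varrho=\vartheta-g$ be the part of the dilation above saturation. Then $\vartheta^2-g^2=\varrho^2+2\ell|\varrho|$, and so
\begin{equation}\label{loss}
\|\varrho\|^2+2\ell\|\varrho\|_1\le\cD,\qquad\int(1-|\bb|^2)\vartheta^2\le\cD,\qquad\|\bz-\bb\vartheta\|^2\le4\cD.
\end{equation}
Moreover,
\begin{equation}\label{onE}
\|\vartheta\|_{L^2(E)},\ \|\bz\|_{L^2(E)}\le\cD^{1/2}+t^2,\qquad\ell\|\bh\|_1\le Ct^2.
\end{equation}

\begin{lemma}\label{lem:energy}
For $n<n'$,
\begin{align}
\|X(t_n)\|^2+\tfrac12\cL(t_{n'},t_n)&\le\|X(t_{n'})\|^2+K\sum_{n<m\le n'}y_m^2+Ct_n^{1/5},\label{E}\\
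\|X(t_n)\|^2&\le C\Big(\cL(0,t_n)+\sum_{m>n}y_m^2+t_n^{1/5}\Big).\label{P}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{X},
\[
\frac d{dt}\|X\|^2=-\gamma\cD+2\gamma\langle\bh,\bz\rangle+2\Big\langle\Big(0,\sum y_m\bj_m\Big)+\bff,X\Big\rangle.
\]
By \eqref{Xbounds} and \eqref{onE}, $2|\langle\bh,\bz\rangle|\le\frac12\cD+t^4$. Together with \eqref{inj}, this proves \eqref{E}.

For \eqref{P}, let $P$ be convolution with a standard even mollifier $\omega_h$ at scale $h=t_{n'}^2$. It is self-adjoint, commutes with $\cA$, and is a contraction on $L^2$ and on $L^\infty$. The terms of $\frac d{dt}\langle X,PX\rangle$ that contain $\gamma$ add up to $\gamma$ times
\[
-\langle\bz-\bb\vartheta,P(\bz-\bb\vartheta)\rangle-\iint\omega_h(x-y)\big(1-\bb(x)\cdot\bb(y)\big)\vartheta(x)\vartheta(y)\,dx\,dy+2\langle\bh-\bb\varrho,P\bz\rangle.
\]
The first term is at most $4\cD$ in absolute value. In the second term,
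\[
0\le1-\bb(x)\cdot\bb(y)\le1-|\bb(x)|^2+Ch/t.
\]
Using $2|\vartheta(x)\vartheta(y)|\le\vartheta(x)^2+\vartheta(y)^2$ and symmetry, we bound it by $\cD+Ch/t$. In the third term, write $P\bz=P(\bz-\bb g)+P(\bb g)$ and use $|P(\bb g)|\le\ell$. By \eqref{loss} and \eqref{onE}, this term is at most
\[
2(\|\bh\|+\|\varrho\|)\cD^{1/2}+2\ell(\|\bh\|_1+\|\varrho\|_1)\le C(\cD+t^2).
\]
Integrating over $[t_{n'},t_n]$ and using \eqref{inj}, we get
\[
\langle X,PX\rangle(t_n)\le\langle X,PX\rangle(t_{n'})+C\Big(\cL(t_{n'},t_n)+\sum_{m>n}y_m^2+t_n^{1/5}+h/t_{n'}\Big).
\]
Since $\|PX\|_{H^2}\le Ch^{-2}$, Lemma \ref{lem:low} bounds the first term on the right by $Ct_{n'}^{1/5}$. Let $n'\to\infty$. The left side tends to $\|X(t_n)\|^2$.
\end{proof}

\subsection{The Case $\sum y_n^2<\infty$}\label{sec:fin}

Since $X$ is bounded, \eqref{E} shows that $\cL(0,t_n)$ is finite. It therefore tends to $0$ as $n\to\infty$. By \eqref{P}, $\|X(t_n)\|\to0$. By Proposition \ref{prop:stage}, $\sup_{I_n^1}\|X\|\to0$, and so $d_n\to0$. Then \eqref{yn} gives $y_n\to1$, which contradicts $\sum y_n^2<\infty$.

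\subsection{The Case $\sum y_n^2=\infty$}\label{sec:inf}

We show that the injected waves survive long enough to turn the switch off. Write $\varphi=\varphi_1$. In this subsection $\mathsf F\in C_c^\infty(-R/8,R/8)$ and $f=\mathsf F'$. On the support of $\alpha f(\varphi)$ we have $\psi_1=1$ and $\bb=\omega$.

\begin{lemma}\label{lem:osc}
Let $\bM(x,t)\in\R^4$ be smooth for $t\in[s,s']$, supported in $|x'|\le t/4$, and pointwise orthogonal to $(1,\omega)$. Suppose that $|\bM|+t|\partial\bM|\le Ct^{-2}$. Then
\[
\Big|\int_s^{s'}\langle X,f(\varphi)\bM\rangle\,dt\Big|\le C\|\mathsf F\|_\infty/s.
\]
\end{lemma}

\begin{proof}
By orthogonality, $\bM=(-\omega\cdot\bM',\bM')$ for some $\bM'\in\R^3$. Let $\Psi=\mathsf F(\varphi)(0,\bM')/\varphi_t$. Then
\[
\|\Psi\|\le C\|\mathsf F\|_\infty t^{-1},\qquad\|(\partial_t-\cA)\Psi-f(\varphi)\bM\|\le C\|\mathsf F\|_\infty t^{-2}.
\]
Integrate the identity $\frac d{dt}\langle X,\Psi\rangle=\langle X,(\partial_t-\cA)\Psi\rangle+\langle(\partial_t-\cA)X,\Psi\rangle$. By \eqref{X}, the integral of $\|(\partial_t-\cA)X\|$ over any dyadic interval is at most $C$. Summing over dyadic intervals gives the claim.
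\end{proof}

Define the component of $X$ along an outgoing wave with profile $f$ by
\[
J_f(t)=\langle X,\alpha f(\varphi)(1,\omega)\rangle.
\]

\begin{lemma}\label{lem:J}
Suppose that $\|f\|_\infty\le K$ and $\|\mathsf F\|_\infty\le Ct_m^2$. Then
\[
\Big|J_f(t_{m-1})-J_f(t_m)-y_m\int_\R\psi(z)\cos(N_mz)f(z)\,dz\Big|\le\frac KL\cL(t_m,t_{m-1})+Ct_{m-1}^{1/5}.
\]
Moreover, $J_f$ varies by at most $Ct_{m-1}^{1/5}$ on $I_{m-1}^1$.
\end{lemma}

\begin{proof}
The terms containing $f'$ cancel in $(\partial_t-\cA)[\alpha f(\varphi)(1,\omega)]$, because $\nabla\varphi=\varphi_t\omega$ and $|\omega|=1$. So \eqref{X} gives
\[
J_f'=\langle X,f(\varphi)\bM\rangle+\int\alpha f(\varphi)\Big[-\gamma\varrho+\gamma\,\omega\cdot\bh+\sum_ly_l\,\omega\cdot\bj_l\Big]dx+O(\|\bff\|),
\]
where $\bM=(\partial_t-\cA)[\alpha(1,\omega)]+\frac\gamma2\alpha(1,-\omega)$. We have $\alpha_t-\omega\cdot\nabla\alpha=-\alpha/t$ and $\dv\omega=-2/t$. Hence
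\[
(1,\omega)\cdot\bM=2(\alpha_t-\omega\cdot\nabla\alpha)-\alpha\dv\omega=0.
\]
Apply Lemma \ref{lem:osc} on each of the three subintervals of $[t_m,t_{m-1}]$ on which $\gamma$ is smooth. The first term then integrates to $O(t_m)$.

Next, $|\alpha f|\le K/t\le K\ell/L$. By \eqref{loss}, the term with $\varrho$ is at most $K\gamma\cD/L$. By \eqref{onE}, the term with $\bh$ is bounded. Finally, $\int\alpha^2dx'=1$, and $\varphi-x_3$ does not depend on $x_3$. So the term with $\bj_m$ integrates exactly to $y_m\int\psi\cos(N_mz)f\,dz$. On $I_{m-1}^1$, both $\gamma$ and all the $\bj_l$ vanish, which gives the last assertion.
\end{proof}

\noindent\underline{Step I: choice of a block of stages.} Since $0\le y_m\le1$ and $\sum y_m^2=\infty$, there are indices $n_1<n_2<\cdots$ with
\[
y_{n_i}>0,\qquad1\le\sum_{n_i<m\le n_{i+1}}y_m^2\le2.
\]
By \eqref{E} and the boundedness of $X$, $\cL(t_{n_{i+1}},t_{n_1})\le C+Ki$. Hence $\cL(t_{n_{i+1}},t_{n_i})\le K$ for infinitely many $i$, with a larger constant $K$. Fix such an $i$, arbitrarily large, and write $n=n_i$ and $n'=n_{i+1}$.

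\smallskip
\noindent\underline{Step II: bounded test functions.} For $n<m\le n'+1$, define
\[
\Pi_m(z)=\prod_{n<l<m}\big(1+\ii y_l\cos(N_lz)\big).
\]
Then $|\Pi_m|\le\exp(\frac12\sum y_l^2)\le3$, and $|\Pi_m^{(j)}|\le CN_{m-1}^j$ for $j\le3$. For $n<m\le n'$, put
\[
\mathsf F_m=\frac{y_m}{N_m}\sin(N_mz)\,\psi\operatorname{Re}\Pi_m,\qquad\mathsf F^m=\sum_{l=m}^{n'}\mathsf F_l,\qquad f^m=(\mathsf F^m)',
\]
and let $f^{n'+1}=0$. Since $N_{m-1}/N_m\le t_m$, we have
\[
\mathsf F_m'=\psi\operatorname{Im}(\Pi_{m+1}-\Pi_m)+O(t_m).
\]
The sum defining $f^m$ telescopes. Therefore $\|f^m\|_\infty\le K$ and $\|\mathsf F^m\|_\infty\le Ct_m^2$.

Integrating by parts against the fastest oscillation in each term gives $\int\psi^2\Pi_m=1+O(t_n)$. In the same way,
\[
\int\psi\cos(N_mz)f^m\,dz=\frac{y_m}2\int\psi^2\operatorname{Re}\Pi_m\,dz+O(t_m)=\frac{y_m}2\big(1+O(t_n)\big)+O(t_m).
\]

\smallskip
\noindent\underline{Step III: the injected waves survive.} We follow $J_{f^m}$ on $[t_m,t_{m-1}]$, successively for $m=n',\dots,n+1$. At time $t_m$ we pass from $f^{m+1}$ to $f^m$. The function $\alpha\mathsf F_m'(\varphi)(1,\omega)$ has bounded $L^2$ norm, and its $H^2$ norm is at most $Ct_m^{-4}$. So by Lemma \ref{lem:low}, this passage changes $J$ by $O(t_m^{1/5})$. Summing Lemma \ref{lem:J} over the block, we obtain for $f=f^{n+1}$
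\[
J_f(s)\ge\frac12\sum_{n<m\le n'}y_m^2-\frac KL-Ct_n^{1/5}\qquad(s\in I_n^1).
\]
The constant $K$ here depends only on the geometry. We fix $L\ge1$ so that $K/L\le1/8$. Then $J_f\ge1/4$ on $I_n^1$.

\smallskip
\noindent\underline{Step IV: the switch detects them.} Apply Lemma \ref{lem:osc} on $I_n^1$ with $\bM=t_n^{-1}\alpha(1,-\omega)$. It shows that the mean of $\langle X,\alpha f(\varphi)(1,-\omega)\rangle$ over $I_n^1$ is $O(t_{n+1}^2t_n^{-3/2})$. Adding this to $J_f$, we find that the mean of $\int\vartheta\alpha f(\varphi)\,dx$ is at least $1/10$.

Let $K_*\ge1$ be the geometric bound for $\|f\|_\infty$ from Step II. Then $|f(\varphi)|\le K_*\psi_1$ on the support of $\alpha$. By Lemma \ref{lem:low}, $\int\vartheta\alpha\psi_1=O(t_n^{1/5})$ on $I_n^1$. Therefore
\[
\int\vartheta\alpha f(\varphi)=\int\vartheta\alpha\big(f(\varphi)-K_*\psi_1\big)+O(t_n^{1/5})\le2K_*\int\alpha\psi_1\vartheta_-+Ct_n^{1/5}.
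\]
The truncation in $d(s)$ occurs above $t_n^{-2}$. So it removes at most $\|\alpha\|_\infty\|\vartheta\|^2t_n^2\le Ct_n$ from the last integral. Hence $d_n\ge1/(20K_*)-Ct_n^{1/5}$.

We fix $\delta=1/(30K_*)$. For large $i$ we obtain $d_n\ge\delta$, and so $y_n=0$ by \eqref{yn}. This contradicts $y_{n_i}>0$.

\smallskip
The choices of $L$ and $\delta$ depend only on the geometry, and \eqref{D} then determines $D$. None of them depends on the supposed solution. Both cases are impossible, so no weak solution exists. Together with Lemma \ref{lem:data}, this proves Theorem \ref{th:non}. \qed

\section{Generic Well-posedness - Proof of Theorem \ref{th:gen}}

We return to general parameters. Let $\mathcal P=L^2(0,T;V)$. For $p\in\mathcal P$, let $\bu[p]$ solve the linear momentum equation with the given $\bu_0$, $\bu_1$ and $\bF$. Define
\[
\mathcal S(p)=\partial_t\dv\bu[p]-\dv\big[k(\dv\bu[p])\nabla p\big]\in\mathcal P'.
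\]
The map $p\mapsto\bu[p]$ is continuous into $C([0,T];\bV)\cap C^1([0,T];\mathbf L^2(\Omega))$. By dominated convergence, $\mathcal S$ is continuous. Weak solutions correspond exactly to solutions of $\mathcal S(p)=S$.

\smallskip
\noindent\underline{Step I: $\mathcal S$ has dense range.} Let $S\in C([0,T];V')$ and $\epsilon>0$. For a state $U=(\bu,\dot\bu)\in\bV\times\mathbf L^2(\Omega)$, let $\pi(t,U)\in V$ solve
\[
-\dv[k(\dv\bu)\nabla\pi]=S(t)-\dv\dot\bu.
\]
The map $\pi$ is continuous, and $\|\pi(t,U)\|_V\le C(1+\|U\|_{\bV\times\mathbf L^2})$.

We construct a pressure that is piecewise constant in time. Put $s_0=0$. Given $s_j$, set $p=\pi(s_j,U(s_j))$ and evolve $U=(\bu,\bu_t)$ by the momentum equation. Let $s_{j+1}$ be the first later time at which $\|\pi(t,U(t))-p\|_V=\epsilon$, and stop when time $T$ is reached.

Gr\"onwall's inequality bounds $U$ and $p$. If the times $s_j$ accumulated at some $s_*\le T$, then $U$ would extend continuously to $s_*$. The sequence $\pi(s_j,U(s_j))$ would then converge, although its consecutive terms differ by $\epsilon$. So $T$ is reached in finitely many steps, and $\|\mathcal S(p)-S\|_{V'}\le k_2\epsilon$ at almost every time. Thus $\mathcal S$ has dense range. By continuity, $\mathcal S(C_c^\infty(\Omega\times(0,T)))$ is dense as well.

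\smallskip
\noindent\underline{Step II: stability at smooth pressures.} Let $p\in C_c^\infty(\Omega\times(0,T))$ and $\tilde p\in\mathcal P$. Write $\bu=\bu[p]$, $\tilde\bu=\bu[\tilde p]$, $\bw=\tilde\bu-\bu$ and $q=\tilde p-p$. The energy identity gives
\[
\frac12\frac d{dt}\big[\rho\|\bw_t\|^2+e(\bw,\bw)\big]+k_1\|\nabla q\|^2\le\langle\mathcal S(\tilde p)-\mathcal S(p),q\rangle+\operatorname{Lip}(k)\|\nabla p\|_\infty\|\dv\bw\|\|\nabla q\|.
\]
By the inequalities of Young and Gr\"onwall,
\begin{equation}\label{stab}
\|\tilde p-p\|_{\mathcal P}\le C_p\|\mathcal S(\tilde p)-\mathcal S(p)\|_{\mathcal P'}.
\end{equation}

\smallskip
\noindent\underline{Step III: category.} Let $\mathcal O_j$ be the union of all open sets $O\subset\mathcal P'$ with $\operatorname{diam}\mathcal S^{-1}(O)<1/j$. By \eqref{stab} and Step I, $\mathcal O_j$ is dense. By Baire's theorem, $\mathcal R=\bigcap_j\mathcal O_j$ is a dense $G_\delta$ set.

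Let $S\in\mathcal R$. Every sequence $p_l$ with $\mathcal S(p_l)\to S$ is Cauchy in $\mathcal P$, and such a sequence exists by Step I. Its limit solves $\mathcal S(p)=S$. Interlacing two such sequences shows that all of them have the same limit. This gives uniqueness and the stated convergence. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
A source that agrees with $S$ on some initial time interval admits no weak solution, by Theorem \ref{th:non}. Such sources are dense. Every source that admits no weak solution lies outside $\mathcal R$, so these sources form a meagre set.

Now choose $S_j\in\mathcal R$ with $S_j\to S$. The energy identity bounds the corresponding solutions. If a subsequence of $\dv\bu_j$ converged strongly, then any weak limit point of that subsequence of solutions would be a weak solution with source $S$. This is impossible.
\end{proof}

\end{document}
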